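# A short proof of Lifshits' entropy bounds for the critical summation and Volterra operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifshits proved that the critical summation operator on the binary tree, the critical Volterra operator, and their adjoints have entropy numbers of order $n^{-1/2}$. We prove all four upper bounds by one elementary argument. We record the times at which a function moves by $\varepsilon$, each to the precision of the gap before it. One application of the Cauchy–Schwarz inequality shows that this record has $O(\varepsilon^{-2})$ letters.

## 1. Introduction

For a bounded operator $U:X\to Y$, the entropy number $e_n(U)$ is the infimum of those $\varepsilon>0$ for which the image of the unit ball $B_X$ can be covered by $2^{n-1}$ balls of radius $\varepsilon$. We use only the following immediate consequences of the definition:
$$
e_{n+1}(U)\le e_n(U)\le\|U\|,\qquad e_{j+k-1}(U_1U_2)\le e_j(U_1)\,e_k(U_2).
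$$
All spaces are real. For complex scalars, separating real and imaginary parts changes only the constants.

**The summation operator.** Let $T$ be the infinite rooted binary tree, and let $|u|$ be the level of a node $u$, the root having level $0$. Write $u\preceq v$ if $u$ lies on the path from the root to $v$, endpoints included. Put $w(u)=(1+|u|)^{-2}$, and give $\ell_2(T,w)$ the norm $(\sum_u w(u)f(u)^2)^{1/2}$. Define $S:\ell_2(T,w)\to\ell_\infty(T)$ and $S^*:\ell_1(T)\to\ell_2(T,w)$ by
$$
Sf(v)=\sum_{u\preceq v}w(u)f(u),\qquad S^*\mu(u)=\sum_{v\succeq u}\mu(v).
$$

**The Volterra operator.** Let $0<r<e^{-2}$ and $g(x)=x^{-1/2}|\ln x|^{-1}$. Define $V:L_2[0,r]\to C[0,r]$ by
$$
Vf(t)=\int_0^t g(t-s)f(s)\,ds .
$$
Its adjoint $V^*$ maps the finite signed measures on $[0,r]$ to $L_2[0,r]$.

We prove the main results of Lifshits [7, Theorems 2 and 6], with explicit constants.

**Theorem 1.** *For every $n\ge1$,*
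$$
\max\{e_n(S),\,e_n(V)\}\le \frac{64}{\sqrt n},\qquad
\max\{e_n(S^*),\,e_n(V^*)\}\le \frac{512}{\sqrt n}.
$$

### Earlier proofs

The problem was posed by Lacey and Linde. The order $n^{-1/2}$ is sharp; see [7] and [9]. General estimates for convex hulls give only $n^{-1/2}\ln n$, and Gao [5] showed that the logarithm in those estimates cannot be removed.

Lifshits' proof works with the adjoints. It attaches an "essential tree" to each measure, bounds the size and number of these trees, and approximates the operator by a family of finite rank operators. Each of these is split in two. One part is handled by a grid, and the other by the Carl–Pajor inequality [4]. The bounds for $S$ and $V$ then follow from the duality theorem of Artstein, Milman and Szarek [2]. The construction is carried out separately for the tree and for the interval.

Lifshits and Linde [8] extended this method to general weighted trees, and Vasil'eva [11] to other exponents and to function spaces. Those arguments are more general and longer, and I do not reprove their results. The proof in [7] is the simplest earlier proof of Theorem 1 that I know.

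### What is new

The new contributions are the following criterion, its direct proof, and the observation that it covers the tree as well as the interval.

**Proposition 2.** *Let $H$ be a Hilbert space, $0<r\le 1/4$ and $A>0$. Suppose that the vectors $K_t\in H$, $0\le t\le r$, satisfy $K_0=0$ and*
$$
\langle K_b-K_a,\;K_d-K_c\rangle\le 0\quad\text{whenever } a\le b\le c\le d, \tag{N}
$$
$$
\|K_t-K_s\|^2\le A/l\quad\text{whenever } |t-s|\le 4^{-l},\ \ l=1,2,\dots \tag{M}
$$
*Then the operator $U:H\to C[0,r]$ given by $Uf(t)=\langle f,K_t\rangle$ satisfies $e_n(U)\le 20\sqrt{A/n}$ for all $n\ge1$.*

The resulting proof of Theorem 1 is self-contained. It needs no essential trees, approximating operators or splitting of scales, and it uses neither [4] nor [2].

Several ingredients are known:

- Coding a path by rounded exit times and increments is used for stochastic processes in [1] and [3].
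- Property (N) of the Volterra kernel is due to Lifshits [7, Lemma 8], who used it to bound an approximation error. We give a shorter proof of it.
- The curve we use for the tree comes from the classical depth-first (contour) walk; see, for example, [6].
- Lemma 3, which passes to adjoints, is the easy direction of a theorem of Tomczak-Jaegermann [10]. We include its standard short proof.

## 2. Proof of Proposition 2

Fix an integer $m\ge1$ and put $\varepsilon=\sqrt{A/m}$. Let $\|f\|\le1$ and $F=Uf$. Then $F(0)=0$, and $F$ is continuous by (M).

**Exit times.** Put $t_0=0$, and let $t_j$ be the first $t\in(t_{j-1},r]$ with $|F(t)-F(t_{j-1})|=\varepsilon$, as long as there is one. By uniform continuity the sequence ends at some $t_p$, with $p\ge0$. For $1\le j\le p$, define a sign $\sigma_j$ and an integer $l_j\ge1$ by
$$
F(t_j)-F(t_{j-1})=\sigma_j\varepsilon,\qquad 4^{-l_j-1}<t_j-t_{j-1}\le4^{-l_j}.
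$$

**The key estimate.** Let $J$ be either of the sets $\{j:\sigma_j=1\}$ and $\{j:\sigma_j=-1\}$. Put
$$
\Lambda=\sum_{j\in J}l_j,\qquad x=\sum_{j\in J}l_j\,(K_{t_j}-K_{t_{j-1}}).
$$
By Cauchy–Schwarz, then (N), then (M),
$$
\varepsilon^2\Lambda^2=\langle f,x\rangle^2\le\|x\|^2
\le\sum_{j\in J}l_j^2\,\|K_{t_j}-K_{t_{j-1}}\|^2\le A\Lambda .
$$
Thus $\Lambda\le A/\varepsilon^2=m$. Adding the bounds for the two signs gives
$$
l_1+\dots+l_p\le 2m. \tag{1}
$$

**The code.** The interval $(t_{j-1},t_j)$ is longer than $4^{-l_j-1}$, so it contains a multiple $q_j$ of $4^{-l_j-1}$. Since $0<q_j<1/4$, we can write $q_j=0.0d_1\dots d_{l_j}$ in base $4$. For $j=1,\dots,p$ in turn, write down the sign $\sigma_j$ followed by these $l_j$ digits.

The result is a word in the six letters $+,-,0,1,2,3$. By (1), its length is $\sum_j(1+l_j)\le4m$. Padding with blanks shows that there are at most $7^{4m}<2^{12m}$ such words.

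The word determines all the $\sigma_j$ and $q_j$, and hence the step function
$$
G(t)=\varepsilon\sum_{j:\ q_j\le t}\sigma_j .
$$
On $[t_{j-1},t_j]$, the function $G$ takes only the values $F(t_{j-1})$ and $F(t_j)$, so both $F$ and $G$ stay within $\varepsilon$ of $F(t_{j-1})$. On $[t_p,r]$, we have $G=F(t_p)$ and $|F-F(t_p)|<\varepsilon$. Hence $|F-G|\le2\varepsilon$ everywhere.

Two functions $F$ with the same word are therefore within $4\varepsilon$ of each other. Choosing one $F$ for each word that occurs gives
$$
e_{12m+1}(U)\le4\sqrt{A/m}.
$$
For $n\ge13$, take $m=\lfloor (n-1)/12\rfloor\ge n/24$ and note that $4\sqrt{24}<20$. For $n\le12$, use $e_n(U)\le\|U\|\le\sqrt A$, which follows from (M) with $s=0$ and $l=1$. $\square$

## 3. The two operators

### The summation operator

Assign the interval $[0,1/4]$ to the root. Once a node $u$ has its interval $I_u$, cut $I_u$ into four equal closed intervals and assign the two middle ones to the children of $u$. Let $\varphi_u$ be the continuous function on $\mathbb R$ that vanishes outside $I_u$, equals $1$ on the two middle quarters, and is linear on each outer quarter.

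Let $H=L_2(T\times(0,1))$, where $T$ carries the weights $w$ and $(0,1)$ carries Lebesgue measure. For $0\le t\le1/4$, put
$$
K_t(u,y)=\mathbf 1\{y<\varphi_u(t)\}.
$$
Intervals on the same level have disjoint interiors. So for each $t$, at most one node per level has $\varphi_u(t)\ne0$. In particular $K_t\in H$. Also $K_0=0$.

*Proof of (N).* For fixed $(u,y)$, the function $t\mapsto K_t(u,y)$ is the indicator of an interval. It cannot rise twice or fall twice. Hence $(K_b-K_a)(K_d-K_c)\le0$ pointwise.

*Proof of (M).* Let $|t-s|\le4^{-l}$. If $|u|=k-1$, then $I_u$ has length $4^{-k}$ and $\varphi_u$ has Lipschitz constant $4^{k+1}$. At most two nodes per level contribute to the first sum below, so
$$
\|K_t-K_s\|^2=\sum_u w(u)\,|\varphi_u(t)-\varphi_u(s)|
\le2\sum_{k=1}^{l}\frac{4^{k+1-l}}{k^2}+2\sum_{k>l}\frac1{k^2}
\le\frac8l+\frac2l .
$$
In the last step we used that $4^k/k^2$ is nondecreasing on the positive integers, so each term with $k\le l$ is at most $4/l^2$. Thus (M) holds with $A=10$.

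Finally, let $c_v$ be the midpoint of $I_v$. If $u\preceq v$, then $\varphi_u(c_v)=1$. Otherwise $c_v$ is not an interior point of $I_u$, and $\varphi_u(c_v)=0$. Regard $f\in\ell_2(T,w)$ as an element of $H$ that does not depend on $y$; this preserves its norm. Then
$$
Uf(c_v)=\sum_u w(u)f(u)\varphi_u(c_v)=Sf(v).
$$
So $S$ is obtained from $U$ by restricting to a subspace and evaluating at the points $c_v$. Proposition 2 gives
$$
e_n(S)\le e_n(U)\le20\sqrt{10/n}\le 64/\sqrt n .
$$

### The Volterra operator

Here $r<e^{-2}<1/4$. Let $H=L_2[0,r]$, and put $K_t(s)=g(t-s)$ for $s<t$ and $K_t(s)=0$ otherwise. Then $K_0=0$ and $U=V$. The function $g$ is positive, decreasing and convex on $(0,r]$, because with $L=\ln(1/x)>2$ we have
$$
g'(x)=-\frac{L-2}{2x^{3/2}L^2}<0,\qquad g''(x)=\frac{3L^2-8L+8}{4x^{5/2}L^3}>0 .
$$

*Proof of (N).* Put $h=K_c-K_d$. On $[0,c)$, the function $h(s)=g(c-s)-g(d-s)$ is nonnegative since $g$ decreases, and nondecreasing since $g$ is convex. Hence
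$$
\langle K_t,h\rangle=\int_0^t g(x)\,h(t-x)\,dx
$$
is nondecreasing in $t\in[0,c]$. Thus $\langle K_b-K_a,h\rangle\ge0$, which is (N).

*Proof of (M).* Let $0\le t<t+\delta\le r$. Since $(\alpha-\beta)^2\le\alpha^2-\beta^2$ for $\alpha\ge\beta\ge0$,
$$
\|K_{t+\delta}-K_t\|^2
\le\int_0^\delta g^2+\int_0^t\bigl(g(x)^2-g(x+\delta)^2\bigr)\,dx
\le2\int_0^\delta g^2=\frac{2}{\ln(1/\delta)} .
$$
Thus (M) holds with $A=2$, and Proposition 2 gives $e_n(V)\le20\sqrt{2/n}\le64/\sqrt n$.

## 4. The adjoints

**Lemma 3.** *Let $U$ be a bounded operator from a Hilbert space $H$ to a Banach space $X$, with adjoint $U^*:X^*\to H$. If $e_n(U)\le C/\sqrt n$ for all $n$, then $e_n(U^*)\le8C/\sqrt n$ for all $n$.*

*Proof.* For $\mu,\nu\in B_{X^*}$,
$$
\|U^*\mu-U^*\nu\|^2=(\mu-\nu)(UU^*\mu-UU^*\nu)\le2\,\|UU^*\mu-UU^*\nu\| .
$$
So if $UU^*\mu$ and $UU^*\nu$ lie in one ball of radius $\rho$, then $\|U^*\mu-U^*\nu\|\le2\sqrt\rho$. A cover of $UU^*(B_{X^*})$ by balls of radius $\rho$ therefore gives a cover of $U^*(B_{X^*})$ by equally many balls of radius $2\sqrt\rho$. With $k=\lceil n/2\rceil$, so that $2k-1\le n$, we get
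$$
e_n(U^*)^2\le4\,e_n(UU^*)\le4\,e_k(U)\,e_k(U^*).
$$
For $n=1$ this gives $e_1(U^*)\le4C$. For $n\ge2$ we have $k<n$, and induction gives $e_n(U^*)^2\le32C^2/k\le64C^2/n$. $\square$

Apply Lemma 3 with $C=64$ to $V$ and to $S$. The operator $S^*$ of Section 1 is the restriction of the Banach space adjoint of $S$ to $\ell_1(T)\subset\ell_\infty(T)^*$, and restriction does not increase entropy numbers. Hence $e_n(S^*)$ and $e_n(V^*)$ are at most $512/\sqrt n$. This completes the proof of Theorem 1. $\square$
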